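\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\qed}{\hfill$\square$\par\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Global regularity for the viscous lake equations with vanishing depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove global existence and uniqueness of strong solutions, for data of any size, to the viscous lake equations
\[
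\partial_t(bu)+\dv(bu\otimes u)-2\mu\dv\big(b\,\D u+b\,(\dv u) I\big)+b\nabla p=0,\qquad \dv(bu)=0
\]
in a smooth bounded domain $\Omega\subset\R^2$, when the depth $b$ vanishes at the shore like ${\rm dist}(x,\partial\Omega)^\alpha$, $0<\alpha\le1$. Every Leray--Hopf solution is regular for positive times.

\bigskip\noindent
Mathematics subject classification (2020): 35Q35, 35K65, 76D03.

\noindent Keywords: lake equations, degenerate Stokes operator, Hardy inequalities, global regularity.
\end{abstract}

\section{Introduction}

This paper concerns existence, uniqueness and regularity of global solutions to the degenerate system
\begin{equation}\label{lake}
\partial_t(bu)+\dv(bu\otimes u)-2\mu\dv\big(b\,\D u+b\,(\dv u) I\big)+b\nabla p=0,\qquad \dv(bu)=0
\end{equation}
in $(0,\infty)\times\Omega$, with the slip conditions $bu\cdot n=0$, $b(\D u\,n)\cdot n^\perp=0$ on $\partial\Omega$, understood in the variational sense.

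Here $u$ is the horizontal velocity, $\D u$ its symmetric gradient, $\mu>0$, and $\Omega\subset\R^2$ is a smooth bounded domain, possibly with islands. The depth is
\begin{equation}\label{depth}
b=\ph^\alpha,\qquad 0<\alpha\le1,
\end{equation}
where $\ph\in C^\infty(\ov\Omega)$ is positive in $\Omega$, and $\ph=0$, $\nabla\ph\ne0$ on $\partial\Omega$. The value $\alpha=1$ describes a sloping beach, and $\alpha<1$ a bottom which meets the surface with a vertical tangent. Larger exponents correspond to basins ending in a cusp and are not treated here.

System \eqref{lake} is the low Froude number limit of the viscous shallow water equations, see \cite{BGL} and the introduction of \cite{ATL}. When $\mu=0$, global well-posedness was proved in \cite{LOT} for strictly positive depth and in \cite{BM}, \cite{LNP} for vanishing depth, and classical solutions are constructed in \cite{ATL}. When $\mu>0$ and the depth is strictly positive, the theory is parallel to that of the planar Navier--Stokes equations, see Levermore and Sammartino \cite{LS}.

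Much less is known if viscosity and a vanishing depth occur together. Al Taki \cite{AT} constructs global weak solutions under a Muckenhoupt condition which covers $\alpha<\frac12$, see \cite[Section 2.2]{ATL}; that paper also contains a uniqueness statement, which we do not use. Al Taki and Lacave \cite{ATL} leave the regularity of these solutions open, pointing to the degeneracy of $b$ and to the singularity of the vorticity equation as the obstacles. Jiu, Niu and Wu \cite{JNW} state $L^q$ bounds for the vorticity for another stress tensor and $\alpha\ge2$. Their argument uses the inequality $|\nabla b|^2\le Cb$, which fails under \eqref{depth}. Liu and Titi \cite{LT} obtain strong solutions for a related anelastic system in a flat channel, where the viscosity does not degenerate.

Here we solve the regularity problem in the whole range \eqref{depth}. We show that every initial velocity in $H^1_b$ satisfying the constraint generates a global solution which is bounded in $H^1_b$, and whose time derivative and second space derivatives are square integrable with respect to $b\,dx\,dt$, locally in time (Theorem \ref{main1}). This solution is unique in the Leray--Hopf class (Proposition \ref{weakstrong}). For data of finite energy, every Leray--Hopf solution is smooth in $\Omega$ and continuous up to the shore when $t>0$ (Theorem \ref{main2}). No smallness or symmetry is required. We do not know of a previous construction of strong solutions under \eqref{depth}, even for short times.

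Although the problem is planar, the energy is supercritical at the shore. In the half-plane $\{y>0\}$ with $b=y^\alpha$, the scaling $u\mapsto\lambda u(\lambda^2t,\lambda x,\lambda y)$ preserves \eqref{lake} and multiplies $\int b|u|^2$ by $\lambda^{-\alpha}$. A second controlled quantity is therefore needed, and a formal computation in this model shows how to find it. If $\mu=1$, the vorticity $\omega$ satisfies
\[
\omega_t+\dv(\omega u)=\LL\omega+\gamma\,\frac{\partial_xu_2}{y^2},\qquad \LL u_2=\partial_x\omega,
\]
where
\[
\LL=\Delta+\frac\alpha y\partial_y-\frac{\alpha}{y^2},\qquad \gamma=2\alpha(1-\alpha).
\]
The operator $\LL$ belongs to the family of Bessel type operators whose $L^p$ theory is developed in \cite{MNS}. The transport term preserves the norm of $\omega$ in $L^2(y^{-\alpha}dxdy)$. The term containing $\gamma$ is nonlocal and scales like $\LL\omega$, so it can be absorbed only by comparing constants. In the norm above, the sharp Hardy inequality gives
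\[
-(\LL f,f)\ge\|\partial_xf\|^2+h\|f/y\|^2,\qquad h=\tfrac14(1-\alpha)(1+3\alpha).
\]
Applying this to $z=\partial_xu_2$, which solves $\LL z=\partial_x^2\omega$, we get $4h\|z/y\|^2\le\|\partial_x\omega\|^2$. Since $\gamma\le2h$ for $\alpha\le1$, the nonlocal term uses at most one half of the dissipation. For $\alpha=1$ the model is the axisymmetric Navier--Stokes system without swirl, and the resulting bound is the one of Ladyzhenskaya \cite{La} and Ukhovskii and Yudovich \cite{UY}.

In a general lake the vorticity does not vanish at the shore. We subtract a linear function of $u$ from it, as is customary for Navier conditions, see \cite{CMR}, and the same correction cancels the most singular term produced by the topography. When $\alpha<1$ the remaining errors are of lower order. When $\alpha=1$, however, $h=0$ and the dissipation does not control them. In this case we replace $1/b$ by $1/(b+\delta)$, where $\delta$ is a negative power of a presumed bound $K$ for the solution. The new transport error is small, while all other errors cost only powers of $\log K$, and a continuity argument closes the estimate.

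The estimates are proved in the non-degenerate lakes $\{\ph>\eps\}$, uniformly in $\eps$. Section 2 contains the algebraic identities and Section 3 the linear inequalities, from which the regularity of the Stokes operator is deduced in Section 4. The nonlinear bound is obtained in Section 5 and the main results in Section 6. Some facts about weighted spaces and non-degenerate lakes are postponed to the appendices.

\bigskip
\noindent\textbf{Notation.} All functions are real. We write $\xi^\perp=(-\xi_2,\xi_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl u=\nabla^\perp\cdot u$. For a weight $w$ we set $\|f\|_w^2=\int|f|^2w\,dx$, whereas $\|\cdot\|_{L^p}$ refers to the Lebesgue measure. $L^2_b$ has inner product $(\cdot,\cdot)_b$, and $H^j_b$ consists of the functions whose derivatives of order at most $j$ lie in $L^2_b$. Rescaling $u$ and $t$, and multiplying $b$ by a constant, we assume that $\mu=1$ and $\ph\le1$. Then $\ph\le b\le1$.

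\section{The viscous term near the shore}

\subsection{Truncated lakes and Stokes operators}

We set
\[
\nu=\nabla\ph,\qquad \tau=\nabla^\perp\ph,\qquad X=\tau\cdot\nabla .
\]
Then $Xf=\dv(f\tau)=-\curl(f\nu)$, and $X$ commutes with multiplication by functions of $\ph$. We fix $r>0$ such that $\nu\ne0$ where $\ph\le2r$, and write $\Omega_t=\{\ph>t\}$, $\CC=\{0<\ph<r\}$. We also fix a strictly positive $a\in C^\infty(\ov\Omega)$ such that $a|\nu|^2\le1$, with equality in $\CC$. The flow of $a\nu$ defines coordinates $(s,y)\in\partial\Omega\times(0,r)$ in the collar $\CC$, in which
\[
y=\ph,\qquad \partial_y=a\,\nu\cdot\nabla,\qquad \nabla f=(\partial_yf)\,\nu+a(Xf)\,\tau .
\]
From now on $0\le\eps\le r/2$ and integrals are taken over $\Omega_\eps$. Unless otherwise stated, the positive constants $C,c$ depend only on $\Omega,\ph,\alpha$.

Let
\[
H_\eps=\big\{u\in L^2_b(\Omega_\eps)^2:\ (u,\nabla g)_b=0\ \text{ for all } g\in C^\infty(\ov\Omega_\eps)\big\},\qquad V_\eps=H_\eps\cap H^1_b(\Omega_\eps)^2,
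\]
and let $\PP_\eps$ be the orthogonal projection onto $H_\eps$. By Lemmas \ref{sobolev} and \ref{approx}, the form
\[
\fa(u,\xi)=2\int\big(\D u:\D\xi+\dv u\,\dv\xi\big)\,b\,dx,\qquad u,\xi\in V_\eps,
\]
is closed and densely defined in $H_\eps$ (density is classical if $\eps>0$). We call $A_\eps$ the associated non-negative self-adjoint operator. The index $\eps$ is dropped when $\eps=0$; in that case this is the variational setting of \cite{ATL}.

For $\eps>0$, a field $u\in V_\eps\cap C^\infty(\ov\Omega_\eps)$ is called \emph{admissible} if $(\D u\,\nu)\cdot\tau=0$ on $\partial\Omega_\eps$.

\subsection{Normal velocity and modified vorticity}

Let $k=2a(\nabla^2\ph)\tau$. To an admissible field $u$ we associate
\[
\omega=\curl u,\qquad \theta=\omega-k\cdot u,\qquad v=u\cdot\nu,\qquad z=aXv,\qquad J=|u|+|\nabla u| .
\]
The constraint reads $\dv u=-\alpha v/\ph$, and therefore
\begin{equation}\label{byJ}
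|\nabla v|+|v|/\ph+|\theta|+|z|\le CJ .
\end{equation}

\begin{lem}\label{frame}
The functions $v,z,\theta$ vanish on $\partial\Omega_\eps$. In the collar,
\begin{equation}\label{stress}
\theta+2z=2a\,(\D u\,\nu)\cdot\tau ,
\end{equation}
and the entries of $\nabla u$ are linear combinations of $\nabla v$, $v/\ph$, $\theta$, $u$ with coefficients in $C^\infty(\ov\CC)$.
\end{lem}
{\sc Proof.} We have
\[
|\nu|^2\omega=(\nu\cdot\nabla u)\cdot\tau-(Xu)\cdot\nu,\qquad 2(\D u\,\nu)\cdot\tau=(\nu\cdot\nabla u)\cdot\tau+(Xu)\cdot\nu
\]
and $(Xu)\cdot\nu=Xv-u\cdot(\nabla^2\ph)\tau$, which give \eqref{stress}. Since $v=0$ on $\partial\Omega_\eps$ and $X$ is tangential, $z$ and $\theta$ vanish there too. Finally, two of the components of $\nabla u$ in the frame $(\nu,\tau)$ are given by $(\partial_ju)\cdot\nu=\partial_jv-u\cdot\partial_j\nu$, and the other two are then determined by $\omega$ and $\dv u$. \qed

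\begin{lem}\label{viscous}
If $u$ is admissible, then $A_\eps u=-\PP_\eps W$, where
\[
W=b^{-1}\nabla^\perp(b\omega)-2b^{-1}(\nabla^2b)u .
\]
\end{lem}
{\sc Proof.} We write $2(\D u)_{ij}=(\partial_ju_i-\partial_iu_j)+2\partial_iu_j$ and sum over repeated indices. Since $\dv(bu)=0$,
\[
\partial_j(b\,\partial_iu_j)=-\partial_j(u_j\partial_ib)=-u_j\partial_{ij}b-\partial_ib\,\dv u .
\]
It follows that $2\dv\big(b\,\D u+b(\dv u)I\big)=bW+2b\nabla\dv u$. It remains to integrate by parts in $\fa(u,\xi)$. The boundary term vanishes because $\xi\in V_\eps$ is tangent to $\partial\Omega_\eps$. \qed

We now introduce
\[
Sf=\nabla f+\frac{\alpha f}{\ph}\,\nu=b^{-1}\nabla(bf),\qquad \LL f=\dv Sf,\qquad \gamma=2\alpha(1-\alpha).
\]
The symbol $O(J)$ denotes a smooth function or field bounded pointwise by $CJ$, and $\RR$ denotes any expression of the form $\ph^{-1}O(J)+\dv O(J)$. Such remainders are stable under multiplication by a fixed function in $C^\infty(\ov\Omega)$.

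\begin{prop}\label{identities}
If $u$ is admissible, then
\begin{align}
\curl W&=\LL\theta-\gamma\,|\nu|^2\ph^{-2}z+\RR,\label{eqW}\\
\LL v&=-X\theta+O(J),\label{eqv}\\
\LL z&=-X(aX\theta)+\RR.\label{eqz}
\end{align}
\end{prop}
{\sc Proof.} Differentiating $b=\ph^\alpha$ we find
\[
W=b^{-1}\nabla^\perp(b\theta)+\frac{\gamma v}{\ph^2}\,\nu+\frac\alpha\ph\Big((k\cdot u)\tau-2(\nabla^2\ph)u\Big)+\nabla^\perp(k\cdot u).
\]
In the collar $2(\nabla^2\ph)u=(k\cdot u)\tau+(l\cdot u)\nu$, with $l=2a(\nabla^2\ph)\nu$. Hence, in the whole of $\Omega_\eps$,
\[
W=b^{-1}\nabla^\perp(b\theta)+\Big(\frac{\gamma v}{\ph^2}-\frac{\alpha\, l\cdot u}{\ph}\Big)\nu+O(J).
\]
Taking the curl we obtain \eqref{eqW}, because $\curl(f\nu)=-Xf$ and $Xv=|\nu|^2z$ in the collar.

From $\Delta u=\nabla^\perp\omega+\nabla\dv u$ we get
\[
\Delta v=-X\omega+\nu\cdot\nabla\dv u+O(J)=-X\theta+\dv(\nu\dv u)+O(J),
\]
and this is \eqref{eqv}, since $\dv u=-\alpha v/\ph$.

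For every field $F$ one has $X\dv F=\dv(XF-F\cdot\nabla\tau)$. By \eqref{byJ}, $Sv=O(J)$ and $XSv=SXv+O(J)$. Therefore
\[
\LL Xv=X\LL v+\dv O(J)=-X^2\theta+\RR .
\]
Moreover
\[
\LL(af)-a\LL f=2\dv(f\nabla a)-f\Delta a+\alpha\ph^{-1}f\,\nu\cdot\nabla a,
\]
which is a remainder when $f=Xv$. Also $X(aX\theta)-aX^2\theta=(Xa)\dv(\theta\tau)$ is a remainder, and \eqref{eqz} follows. \qed

\section{Weighted estimates}

In this section $\eps>0$ and $w$ is one of the weights
\begin{equation}\label{weights}
w=\ph^{\alpha}=b;\qquad w=\ph^{-\alpha}\quad(\alpha<1);\qquad w=\frac1{\ph+\delta}\quad(\alpha=1,\ 0<\delta\le e^{-1}).
\end{equation}
The first two are called power weights. We put $L=1$ for them, and $L=\log(1/\delta)$ for the third. Constants never depend on $\eps$ or $\delta$, and $x\lesssim x'$ means that $x\le CL^mx'$ for some absolute constant $m$. In all cases
\[
b/2\le w\le1/b\le b/\ph^2,\qquad |\nabla w|\le Cw/\ph .
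\]
Let $\mathcal D$ be the space of the functions in $C^\infty(\ov\Omega_\eps)$ which vanish on $\partial\Omega_\eps$. We set
\[
[f]_w^2=\|\nabla f\|_w^2+\|f/\ph\|_w^2,\qquad Q_w(f)=-\int(\LL f)\,f\,w\,dx .
\]
For $f\in\mathcal D$, the Cauchy--Schwarz inequality and an integration by parts give
\begin{equation}\label{basic}
\|f\|_w\le[f]_w,\qquad \|f\|_w^2\le[f]_w\|f\|_b,\qquad \Big|\int\RR\,f\,w\,dx\Big|\le C\|J\|_w[f]_w .
\end{equation}

\subsection{Hardy inequalities for $\LL$}

\begin{lem}\label{hardy}
There is a non-negative quadratic form $P_w$ on $\mathcal D$ such that
\begin{itemize}
\item[(i)] $|Q_w(f)-P_w(f)|\le C[f]_w\|f\|_w$;
\item[(ii)] $[f]_w^2\le CL^2\big(P_w(f)+\|f\|_w^2\big)$;
\item[(iii)] for the power weights, $P_w(f)\ge\|\sqrt a\,Xf\|_w^2+h\|f\nu/\ph\|_w^2$, where $h>0$ and $2h\ge\gamma$.
\end{itemize}
Consequently
\begin{equation}\label{garding}
[f]_w^2\lesssim|Q_w(f)|+\|f\|_b^2 .
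\end{equation}
\end{lem}
{\sc Proof.} Let $w=\ph^\beta$ with $\beta=\pm\alpha$, and put $\kappa=(1-\beta)/2$, $\Phi=\nabla f-\kappa f\nu/\ph$. Then
\[
Q_w(f)=\int\Big(\Phi+(\kappa+\alpha)\frac{f\nu}\ph\Big)\cdot\Big(\Phi+(\kappa+\beta)\frac{f\nu}{\ph}\Big)w\,dx
\]
and $2w\,\Phi\cdot f\nu/\ph=\nu\cdot\nabla(\ph^{\beta-1}f^2)$. Hence
\[
Q_w(f)=P_w(f)-\frac{1+\alpha}2\int\frac{f^2}{\ph}\,w\,\Delta\ph\,dx,\qquad P_w(f):=\|\Phi\|_w^2+h\|f\nu/\ph\|_w^2,
\]
with $h=(\kappa+\alpha)(\kappa+\beta)$. Explicitly,
\begin{equation}\label{h}
4h=(1+\alpha)^2\ \text{ if }\beta=\alpha,\qquad 4h=(1-\alpha)(1+3\alpha)\ \text{ if }\beta=-\alpha .
\end{equation}
Both numbers are positive and not smaller than $4\alpha(1-\alpha)=2\gamma$. Now (i) is clear, (ii) holds because $|\nu|\ge c$ in the collar, and (iii) follows from $a(Xf)^2=a(\tau\cdot\Phi)^2\le|\Phi|^2$.

For the third weight we write $f=\ph q$ and $g=\ph w$, and denote by primes the derivatives with respect to $\ph$. Then $g'=\delta w^2$, $g''\le0$ and $\ph g'\le g$. Integrating the mixed term by parts,
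\[
Q_w(f)=\int(\ph\nabla q+2q\nu)\cdot(g\nabla q+g'q\nu)\,dx=P_w(f)-\frac12\int(\ph g'+2g)\,q^2\Delta\ph\,dx,
\]
where
\[
P_w(f):=\int\Big(\ph g|\nabla q|^2+\tfrac12(g'-\ph g'')|\nu|^2q^2\Big)dx .
\]
Since $\int gq^2=\int wf^2/\ph\le[f]_w\|f\|_w$, we have (i). Let $\Lambda=\log(2w)$, so that $0\le\Lambda\le2L$ and $(g\Lambda)'=g'(\Lambda+1)-w$. The identity $\int\dv(g\Lambda q^2\nu)=0$ reads
\[
\int w|\nu|^2q^2=\int g'(\Lambda+1)|\nu|^2q^2+2\int g\Lambda\, q\,\nu\cdot\nabla q+\int g\Lambda\, q^2\Delta\ph .
\]
The middle term is at most $\frac12\int w|\nu|^2q^2+8L^2\int\ph g|\nabla q|^2$. Thus
\[
\|f\nu/\ph\|_w^2\le CL^2P_w(f)+CL[f]_w\|f\|_w .
\]
Since $\|\nabla f\|_w^2\le2P_w(f)+2\|f\nu/\ph\|_w^2$ and $|\nu|\ge c$ in the collar, Young's inequality yields (ii).

Finally, (i), (ii) and \eqref{basic} give $[f]_w^2\lesssim|Q_w(f)|+[f]_w^{3/2}\|f\|_b^{1/2}$, which implies \eqref{garding}. \qed

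\subsection{Coercivity of the viscous term}

The modified vorticity controls the whole gradient.

\begin{lem}\label{divcurl}
If $u$ is admissible, then $\|J\|_w\lesssim\|\theta\|_w+\|u\|_b$.
\end{lem}
{\sc Proof.} By \eqref{eqv}, $Q_w(v)=-\int\theta\,(Xv)\,w+\int O(J)\,v\,w$. Hence \eqref{garding} gives
\[
[v]_w^2\lesssim\|J\|_w\big(\|\theta\|_w+\|u\|_w\big).
\]
Next we claim that $\|J\|_w\le C([v]_w+\|\theta\|_w+\|u\|_w)$. In the collar this follows from Lemma \ref{frame}. For the region $\Omega_r$, take $\zeta\in C_c^\infty(\Omega_{r/2})$ equal to $1$ on $\Omega_r$, and use
\[
\|\nabla(\zeta u)\|_{L^2}^2=\|\curl(\zeta u)\|_{L^2}^2+\|\dv(\zeta u)\|_{L^2}^2,
\]
noting that $|\dv u|\le C|u|$ and $c\le w\le C$ in $\Omega_{r/2}$. The two inequalities give $\|J\|_w\lesssim\|\theta\|_w+\|u\|_w$, which is the statement when $w=b$. For the other weights, Lemma \ref{sobolev} (iii) and the case $w=b$ give $\|u\|_w\lesssim\|J\|_b\le C(\|\theta\|_w+\|u\|_b)$. \qed

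\begin{teo}\label{coercive}
Let $u$ be admissible. Then
\begin{align}
\Big|\int(\curl W)\,f\,w\,dx\Big|&\le C\big([\theta]_w+\|J\|_w\big)[f]_w,\qquad f\in\mathcal D,\label{upper}\\
-\int(\curl W)\,\theta\,w\,dx&\ge cL^{-2}[\theta]_w^2-CL^2\|J\|_w^2 .\label{lower}
\end{align}
For the power weights we also have $[z]_w\le C([\theta]_w+\|J\|_w)$.
\end{teo}
{\sc Proof.} Assume first that $w$ is a power weight. We multiply \eqref{eqz} by $-zw$ and use Lemma \ref{hardy} (i), \eqref{byJ} and \eqref{basic} to get
\begin{equation}\label{Pz}
P_w(z)\le\|\sqrt a\,X\theta\|_w\|\sqrt a\,Xz\|_w+C\|J\|_w[z]_w .
\end{equation}
By Lemma \ref{hardy} (ii), this proves the bound for $[z]_w$. Put $E=\|J\|_w([\theta]_w+\|J\|_w)$. Using Lemma \ref{hardy} (iii) on the left of \eqref{Pz} and $xx'\le x^2/4+x'^2$ on the right, we obtain
\[
4h\|z\nu/\ph\|_w^2\le\|\sqrt a\,X\theta\|_w^2+CE .
\]
Therefore, by (iii) again,
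\begin{equation}\label{half}
\gamma\Big|\int\frac{|\nu|^2z\,\theta}{\ph^2}\,w\,dx\Big|\le\frac{\gamma}{4h}\Big(4h\|z\nu/\ph\|_w^2+h\|\theta\nu/\ph\|_w^2\Big)\le\frac12P_w(\theta)+CE .
\end{equation}
For the third weight $\gamma=0$, and the term containing $z$ is absent from \eqref{eqW}. In every case \eqref{upper} now follows from \eqref{eqW} and \eqref{basic}, and
\[
-\int(\curl W)\,\theta\,w\,dx\ge\frac12P_w(\theta)-CE .
\]
Lemma \ref{hardy} (ii) and Young's inequality give \eqref{lower}. \qed

\begin{cor}\label{elliptic}
If $u$ is admissible, then $[\theta]_b+[z]_b\le C(\|A_\eps u\|_b+\|u\|_{H^1_b})$.
\end{cor}
{\sc Proof.} The field $\xi=b^{-1}\nabla^\perp(b\theta)$ belongs to $H_\eps$ and $\|\xi\|_b\le C[\theta]_b$. By Lemma \ref{viscous}, $\int(\curl W)\theta\, b=-(W,\xi)_b=(A_\eps u,\xi)_b$. Now apply Theorem \ref{coercive} with $w=b$. \qed

\section{The domain of the Stokes operator}

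We let $\eps\to0$ in Corollary \ref{elliptic} and recover the missing normal derivatives from an ordinary differential equation. This last step is the argument by which the domain of the Bessel operator is described in \cite[Section 3]{MNS}.

\begin{teo}\label{domain}
$D(A)$ is contained in $H^2_b(\Omega)^2$ and
\[
\|u\|_{H^2_b}+\big\|\ph^{-1}(\D u\,\nu)\cdot\tau\big\|_b\le C\|u+Au\|_b,\qquad u\in D(A).
\]
\end{teo}
{\sc Proof.} Let $f\in H\cap C_c^\infty(\Omega)^2$. For small $\eps>0$ we have $f\in H_\eps$, and $u_\eps=(I+A_\eps)^{-1}f$ is admissible by Proposition \ref{nondeg}. Korn's inequality (Lemma \ref{sobolev}) and Corollary \ref{elliptic} show that $u=u_\eps$ satisfies
\begin{equation}\label{limitbound}
\|u\|_{H^1_b}+[\theta]_b+[z]_b\le C\|f\|_b .
\end{equation}
Extend $u_\eps$ and $\nabla u_\eps$ by zero. Along a sequence they converge weakly in $L^2_b(\Omega)$ to $u$ and $\nabla u$, for some $u\in V$. Given $\xi\in V$, we test the equation for $u_\eps$ with the fields $\xi_\eps$ of Lemma \ref{approx} and find $(u,\xi)_b+\fa(u,\xi)=(f,\xi)_b$. Thus $u=(I+A)^{-1}f$, and \eqref{limitbound} holds in $\Omega$ by lower semicontinuity. By the density statement in Lemma \ref{approx}, it holds for every $u\in D(A)$, with $f=u+Au$. In view of \eqref{stress}, this bounds the second term in the statement.

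Both $\curl u$ and $\dv u$ are in $H^1_{loc}(\Omega)$. Hence $u\in H^2_{loc}(\Omega)$, with the required bound on $\Omega_r$, and the pointwise identities of Lemma \ref{frame} and \eqref{eqv} remain valid. In the collar let
\[
\sigma=y^{-\alpha}\partial_y(y^\alpha v)=\partial_yv+\alpha v/y\in L^2_b .
\]
Since $Sv=\sigma\nu+z\tau$, equation \eqref{eqv} becomes
\[
|\nu|^2\partial_y\sigma+\sigma\Delta\ph+Xz=-X\theta+O(J),
\]
so that $\partial_y\sigma\in L^2_b$. With the operator $\mathcal M$ of Lemma \ref{average},
\[
v/y=\mathcal M\sigma+c_0(s)\,y^{-1-\alpha}
\]
for some function $c_0$. As $v/y$ and $\mathcal M\sigma$ belong to $L^2_b$, necessarily $c_0=0$. Thus $\partial_y(v/y)\in L^2_b$, and then $\partial_y^2v\in L^2_b$. Moreover $X(v/y)=z/(ay)$ and $\nabla Xv=\nabla(z/a)$ are in $L^2_b$ by \eqref{limitbound}, and $[X,\partial_y]$ has order one. We have shown that $\nabla v$, $v/\ph$, $\theta$ and $u$ belong to $H^1_b(\CC)$, with norms at most $C\|f\|_b$. Lemma \ref{frame} concludes the proof. \qed

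Note that $1/\ph\notin L^2_b$. Hence the bound for $\ph^{-1}(\D u\,\nu)\cdot\tau$ expresses the vanishing of the tangential stress at the shore, without the factor $b$.

\section{A priori estimates for the truncated lakes}

In this section $\eps>0$ and $u$ is the solution, given by Proposition \ref{nondeg}, of
\begin{equation}\label{evol}
u_t+A_\eps u+\PP_\eps(\omega u^\perp)=0,\qquad \|u(0)\|_{H^1_b}\le R .
\end{equation}
We have used $u\cdot\nabla u=\omega u^\perp+\frac12\nabla|u|^2$. Constants are now allowed to depend on $R$. We set
\[
G(t)=1+\|u(t)\|_b^2+\fa(u(t),u(t)),
\]
which is comparable to $1+\|J\|_b^2$ by Korn's inequality. The energy identity gives
\begin{equation}\label{energy}
\|u(t)\|_b\le R,\qquad \int_t^{t+2}G\le C,\qquad t\ge0 .
\end{equation}
If $f\in\mathcal D$, then $F=w^{1/2}f$, extended by zero, lies in $H^1_0(\Omega)$ and $\|\nabla F\|_{L^2}\le C[f]_w$. By the planar Ladyzhenskaya inequality and Lemma \ref{sobolev} (ii),
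\begin{equation}\label{product}
\|fu\|_w\le\|F\|_{L^4}\|u\|_{L^4}\le CG^{1/2}\|f\|_w^{1/2}[f]_w^{1/2}.
\end{equation}

We start with an inequality which is useful only for short times.

\begin{lem}\label{local}
For $t>0$,
\[
G'+\|u_t\|_b^2+\|\omega u\|_b^2+c\,[\theta]_b^2\le CG^3 .
\]
\end{lem}
{\sc Proof.} Since $\|u\|_b$ does not increase, \eqref{evol} gives
\[
G'+\|u_t\|_b^2+\|A_\eps u\|_b^2\le\|u_t+A_\eps u\|_b^2\le\|\omega u\|_b^2 .
\]
By \eqref{product} and Lemma \ref{sobolev} (ii), $\|\omega u\|_b^2\le C(G^{3/2}[\theta]_b+G^2)$. We conclude by Corollary \ref{elliptic} and Young's inequality. \qed

Taking the curl of \eqref{evol} we obtain
\begin{equation}\label{vort}
\theta_t+k\cdot u_t=\omega_t=\curl W-\dv(\theta u)-\dv\big((k\cdot u)u\big).
\end{equation}
The term $k\cdot u_t$ contains the pressure. We bound it through the stream function of $u_t$, which leads once more to the operator $\LL$.

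\begin{lem}\label{ut}
For each of the weights \eqref{weights},
\[
\|u_t\|_w\lesssim N:=[\theta]_w+\|\theta u\|_w+G^{1/2}\|J\|_w .
\]
\end{lem}
{\sc Proof.} We have $|\dv((k\cdot u)u)|\le CJ|u|$. Hence \eqref{vort}, \eqref{upper} and \eqref{product} give
\begin{equation}\label{dual}
\Big|\int\omega_t\,\phi\,w\,dx\Big|\le CN[\phi]_w,\qquad \phi\in\mathcal D .
\end{equation}
By Lemma \ref{stream} we can write $u_t=b^{-1}\nabla^\perp(bf)+\xi$, with $f\in\mathcal D$, $\xi\in\mathcal K$ and
\[
\|f\|_b+\|\xi\|_{C^1}\le C\|u_t\|_b .
\]
Testing \eqref{evol} with $\xi$ we get
\[
|(u_t,\xi)_b|\le C\big(\|J\|_b+\|J\|_b^2\big)\|\xi\|_{C^1}\le CN\|u_t\|_b .
\]
Since $\|u_t\|_b^2=-\int\omega_t\,bf+(u_t,\xi)_b$ and $[bf/w]_w\le C[f]_w$, estimate \eqref{dual} with $\phi=bf/w$ yields
\[
\|u_t\|_b^2\le CN\big([f]_w+N\big).
\]
On the other hand $\LL f=\omega_t-\curl\xi$, and $\xi$ is supported in $\Omega_r$. Therefore $|Q_w(f)|\le C(N+\|u_t\|_b)[f]_w$, and \eqref{garding} gives $[f]_w\lesssim N+\|u_t\|_b$. Combining the two bounds we obtain $[f]_w+\|u_t\|_b\lesssim N$. Finally $\|u_t\|_w\le C([f]_w+\|\xi\|_{C^1})$. \qed

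\begin{teo}\label{apriori}
There is a constant $C$, depending on $R$ but not on $\eps$, such that
\[
G(t)+\int_t^{t+1}\big(\|u_t\|_b^2+\|\omega u\|_b^2\big)\le C,\qquad t\ge0 .
\]
\end{teo}
{\sc Proof.} By Lemma \ref{local} it is enough to bound $G$. It is also enough to do so on $[0,2]$. Indeed, if $t>2$, \eqref{energy} provides $t_1\in(t-2,t)$ with $G(t_1)\le C$, and we can take $t_1$ as the initial time.

Lemma \ref{local} gives $T_0\in(0,1]$ and $C_0$, independent of $\eps$, such that $G\le C_0$ on $[0,T_0]$ and $\int_0^{T_0}[\theta]_b^2\le C$. We choose $t_0\in(0,T_0)$ with $[\theta(t_0)]_b\le C$.

Let $K>\max\{C_0,2\}$, and suppose that $G$ reaches the value $K$ for the first time at $t_*\in(T_0,2]$. We show that this is impossible if $K$ is large, independently of $\eps$. All the constants below are independent of $K$. We take
\[
w=\ph^{-\alpha}\ \text{ if }\alpha<1,\qquad w=\frac1{\ph+\delta},\quad\delta=K^{-4},\ \text{ if }\alpha=1,
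\]
so that $L\le4\log K$, and we set
\[
Y=1+\|\theta\|_w^2,\qquad Z=1+[\theta]_w .
\]
Then $Y(t_0)\le C$, because $w\le b/\ph^2$. Lemma \ref{divcurl}, applied with the weights $b$ and $w$, and \eqref{basic} give
\begin{equation}\label{relations}
G\le CY,\qquad \|J\|_w\lesssim Y^{1/2},\qquad Y\le Z^2,\qquad Y\le CZG^{1/2}.
\end{equation}

We multiply \eqref{vort} by $\theta w$ and integrate, for $t_0\le t\le t_*$. Since $\dv(\theta u)=bu\cdot\nabla(\theta/b)$ and $\dv(bu)=0$, the transport term is
\[
\mathcal T=\int\dv(\theta u)\,\theta\,w\,dx=-\frac12\int\frac{\theta^2}{b}\,u\cdot\nabla(bw)\,dx .
\]
If $\alpha<1$, then $bw=1$ and $\mathcal T=0$. If $\alpha=1$, then $u\cdot\nabla(bw)=\delta w^2v$, $|v|/b\le CJ$ and $\delta w\le(\delta/\ph)^{1/4}$. Writing $F=w^{1/2}\theta$ and using the inequalities of H\"older and Sobolev,
\begin{align*}
|\mathcal T|&\le C\delta^{1/4}\int\ph^{1/2}J\,\Big|\frac F\ph\Big|^{3/4}|F|^{5/4}dx
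\le C\delta^{1/4}\|J\|_b\Big\|\frac F\ph\Big\|_{L^2}^{3/4}\|F\|_{L^{10}}^{5/4}\\
&\le C\delta^{1/4}G^{1/2}[\theta]_w^2\le CK^{-1/2}[\theta]_w^2 .
\end{align*}
As $L\le4\log K$, for large $K$ this is less than half of the first term on the right of \eqref{lower}. In both cases, by \eqref{lower}, Lemma \ref{ut} and \eqref{relations},
\[
Y'+cL^{-2}[\theta]_w^2\le C\big(L^2\|J\|_w^2+\|u_t\|_w\|\theta\|_w+\|J\|_w\|\theta u\|_w\big)\lesssim Y^{1/2}N .
\]
From \eqref{product} and \eqref{relations} we have $N\lesssim Z+G^{1/2}Y^{1/4}Z^{1/2}$. Using the last inequality in \eqref{relations},
\[
Y^{1/2}N\lesssim Z^{3/2}G^{1/4}+Z^{3/4}G^{5/8}Y^{1/2}.
\]
Young's inequality allows us to absorb the powers of $Z$ into $cL^{-2}[\theta]_w^2$, and we arrive at
\[
Y'\le CL^m\,G\,Y^{4/5}\qquad\text{on }[t_0,t_*]
\]
for an absolute constant $m$. By \eqref{energy}, $Y(t_*)^{1/5}\le CL^m$. Hence
\[
K=G(t_*)\le CY(t_*)\le C(4\log K)^{5m},
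\]
which is false when $K$ is large. \qed

\section{Global existence, uniqueness and regularity}

We now work in $\Omega$. Since $C^\infty(\ov\Omega)$ is dense in $H^1_b$, see \cite[Section 7]{Ku}, the space $H$ is orthogonal to the gradients of all functions in $H^1_b$. By Lemma \ref{sobolev} (ii), the trilinear form $(u\cdot\nabla\xi,\eta)_b$ is bounded with respect to the $H^1_b$ norms. By density it is antisymmetric in $\xi,\eta$ when $u\in V$. We put $B(u,\xi)=\PP(u\cdot\nabla\xi)$. Lemma \ref{sobolev} (ii) and Theorem \ref{domain} give
\begin{equation}\label{bilinear}
\|B(u,\xi)\|_b\le\|u\|_{L^4}\big\||\nabla\xi|^2\big\|_b^{1/2}\le C\|u\|_{H^1_b}\|\xi\|_{H^1_b}^{1/4}\|\xi\|_{D(A)}^{3/4}.
\end{equation}

\subsection{Strong solutions}

Let $\mathbb E_T=H^1(0,T;H)\cap L^2(0,T;D(A))$, a space which embeds into $C([0,T];V)$. A \emph{strong solution} of \eqref{lake} is a function which belongs to $\mathbb E_T$ for every $T>0$ and satisfies $u_t+Au+B(u,u)=0$.

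\begin{teo}\label{main1}
Assume \eqref{depth}. For every $u_0\in V$ there exists a unique strong solution with $u(0)=u_0$. Moreover
\[
\sup_{t\ge0}\Big(\|u(t)\|_{H^1_b}^2+\int_t^{t+1}\big(\|u_t\|_b^2+\|u\|_{H^2_b}^2\big)\Big)\le C,
\]
where $C$ depends only on $\Omega,\ph,\alpha$ and on a bound for $\|u_0\|_{H^1_b}$.
\end{teo}
{\sc Proof.} We approximate $u_0$ by $u_{0,\eps}\in V_\eps$ as in Lemma \ref{approx}, and call $u_\eps$ the corresponding solutions of \eqref{evol}. We extend $u_\eps$ and its derivatives by zero. By Theorem \ref{apriori}, along a sequence, $u_\eps$, $\nabla u_\eps$, $\partial_tu_\eps$ and $\omega_\eps u_\eps^\perp$ converge weakly in $L^2(0,T;L^2_b)$ for every $T$. By Rellich's theorem $u_\eps$ also converges strongly in $L^2_{loc}((0,\infty)\times\Omega)$. The four limits are therefore $u$, $\nabla u$, $u_t$ and $\omega u^\perp$, where $u\in L^\infty(0,\infty;V)$, $u(0)=u_0$, and the bounds of Theorem \ref{apriori} hold for $u$.

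Given $\xi\in V$, we test \eqref{evol} with the fields $\xi_\eps$ of Lemma \ref{approx}. In the limit, since $V$ is separable, for almost every $t$
\[
(u_t,\xi)_b+\fa(u,\xi)+(\omega u^\perp,\xi)_b=0\qquad\text{for all }\xi\in V .
\]
Thus $u(t)\in D(A)$ and $Au=-u_t-\PP(\omega u^\perp)$, and Theorem \ref{domain} gives the estimate in $H^2_b$. Moreover $|u(t)|^2\in H^1_b$, so that $\PP(\omega u^\perp)=B(u,u)$. Uniqueness is contained in Proposition \ref{weakstrong} below. \qed

\subsection{Leray--Hopf solutions}

A \emph{Leray--Hopf solution} is a weakly continuous function $u:[0,\infty)\to H$, belonging to $L^2(0,T;V)$ for every $T$, such that
\[
\frac d{dt}(u,\xi)_b+\fa(u,\xi)+(u\cdot\nabla u,\xi)_b=0,\qquad\xi\in V,
\]
in the sense of distributions, and
\begin{equation}\label{LH}
\|u(t)\|_b^2+2\int_s^t\fa(u,u)\le\|u(s)\|_b^2,\qquad t\ge s,
\end{equation}
for $s=0$ and for almost every $s>0$. Strong solutions have these properties, with equality in \eqref{LH}. The next proof is the classical argument of \cite{Se}.

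\begin{prop}\label{weakstrong}
A Leray--Hopf solution $\tilde u$ and a strong solution $u$ with the same initial value coincide.
\end{prop}
{\sc Proof.} Since $u\in C([0,T];V)\cap H^1(0,T;H)$, a regularization in time allows us to use $u$ as a test function for $\tilde u$. Using also the equation for $u$ we get
\[
(\tilde u(t),u(t))_b-\|u(0)\|_b^2=-\int_0^t\Big(2\fa(\tilde u,u)+(\tilde u\cdot\nabla\tilde u,u)_b+(u\cdot\nabla u,\tilde u)_b\Big).
\]
We combine this with \eqref{LH} for both solutions. By antisymmetry and Lemma \ref{sobolev} (ii), the difference $e=\tilde u-u$ satisfies
\[
\frac12\|e(t)\|_b^2+\int_0^t\fa(e,e)\le-\int_0^t(e\cdot\nabla u,e)_b\le C\int_0^t\|u\|_{H^1_b}\|e\|_b^{1/2}\|e\|_{H^1_b}^{3/2}.
\]
The inequalities of Korn, Young and Gronwall give $e=0$. \qed

\begin{teo}\label{main2}
Assume \eqref{depth}. For every $u_0\in H$ there exists a Leray--Hopf solution with $u(0)=u_0$. Every Leray--Hopf solution is strong on $[s,\infty)$ for all $s>0$, satisfies the energy equality on $[0,\infty)$, and
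\[
u\in C^\infty\big((0,\infty);H^2_b(\Omega)\big)\cap C^\infty\big((0,\infty)\times\Omega\big).
\]
In particular $u\in C^\infty((0,\infty);C^{1/2}(\ov\Omega))$, and \eqref{lake} holds pointwise with a smooth pressure.
\end{teo}
{\sc Proof.} Approximate $u_0$ in $H$ by elements of $V$. The corresponding strong solutions are bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$. By Lemma \ref{sobolev} (ii), their time derivatives are bounded in $L^{4/3}(0,T;V')$. The embedding $V\subset H$ is compact, by the $L^4$ bound and Rellich's theorem in the interior. Hence a subsequence converges in $L^2(0,T;H)$ for every $T$, and the limit is a Leray--Hopf solution, exactly as for the three dimensional Navier--Stokes equations, see \cite[Chapter III]{Te}.

Now let $u$ be any Leray--Hopf solution. For almost every $s>0$ we have $u(s)\in V$ and \eqref{LH} holds. Then $u$ is strong on $[s,\infty)$ by Theorem \ref{main1} and Proposition \ref{weakstrong}. Weak continuity and \eqref{LH} imply that $u(s)\to u(0)$ in $H$ as $s\to0$, so the energy equality extends to $s=0$. It remains to prove smoothness for a strong solution $u$.

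For the time variable we use the parameter trick of Angenent \cite{An}. By \eqref{bilinear}, the map
\[
\mathcal F(\lambda,U)=\big(U_t+\lambda AU+\lambda B(U,U),\ U(0)-u(0)\big)
\]
is smooth from $\R\times\mathbb E_T$ to $L^2(0,T;H)\times V$. It vanishes along the continuous curve $(\lambda,u_\lambda)$, where $u_\lambda(t)=u(\lambda t)$. Again by \eqref{bilinear}, with $C$ depending on $\sup_t\|u(t)\|_{H^1_b}$,
\[
\|B(u,U)+B(U,u)\|_b\le\tfrac12\|AU\|_b+C\big(1+\|u\|_{D(A)}\big)\|U\|_{H^1_b}.
\]
Testing with $U+AU$ and using Gronwall's lemma, we bound $\|U\|_{\mathbb E_T}$ by the norms of $U(0)$ and of $U_t+AU+\rho\,(B(u,U)+B(U,u))$, uniformly for $0\le\rho\le1$. By the method of continuity, $\partial_U\mathcal F(1,u)$ is an isomorphism. The implicit function theorem shows that $\lambda\mapsto u_\lambda\in\mathbb E_T$ is smooth near $1$. Hence $t^j\partial_t^ju\in\mathbb E_T$ for every $j$, and $u\in C^\infty((0,\infty);D(A))$. By Theorem \ref{domain} and Lemma \ref{sobolev}, $D(A)\subset H^2_b\subset W^{1,4}\subset C^{1/2}(\ov\Omega)$.

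Testing the equation with $b^{-1}\nabla^\perp\phi$, $\phi\in C_c^\infty(\Omega)$, gives $\omega_t+\dv(\omega u)=\curl W$. Thus $\Delta\omega$ differs from $\omega_t+\dv(\omega u)$ by a linear combination of $\nabla\omega,\nabla u,u$ with coefficients in $C^\infty(\Omega)$. Suppose that $u\in C^\infty((0,\infty);H^j_{loc})$ with $j\ge2$. By interior elliptic regularity $\omega$ belongs to the same space, and so does $\dv u=-\alpha v/\ph$. Therefore $u\in C^\infty((0,\infty);H^{j+1}_{loc})$, and by induction $u$ is smooth. The pressure is recovered by de Rham's theorem. \qed

\section{Remarks on the exponent and on the stress tensor}

The restriction $\alpha\le1$ is essential for our method. The only power weight for which the transport term $\mathcal T$ vanishes is $1/b$, and the corresponding constant $h$ in \eqref{h} is negative when $\alpha>1$. We do not know whether Theorem \ref{main1} holds in that range. Nor do we claim uniqueness for data in $H\setminus V$. Our results show only that two Leray--Hopf solutions which agree at a positive time agree at all later times.

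When $\alpha<1$ the proof tolerates a change of the viscosity. Replace $2b\,\D u+2b(\dv u)I$ by $2b\,\D u+\lambda b(\dv u)I$, with $\lambda>-1$. The new form is equivalent to $\fa$. Up to a gradient, $W$ acquires the term $(2-\lambda)\alpha^2\ph^{-2}v\,\nu$, so Proposition \ref{identities} holds with $\gamma=\alpha(2-\lambda\alpha)$. The factor $\frac12$ in \eqref{half} becomes $|\gamma|/4h$, and nothing else changes. By \eqref{h}, Theorems \ref{main1} and \ref{main2} remain true provided that
\[
\alpha\,|2-\lambda\alpha|<(1-\alpha)(1+3\alpha).
\]
For the tensor $2b\,\D u$ this means $\alpha<1/\sqrt3$.

\section{Appendix A: inequalities in $H^1_b$}

\begin{lem}\label{sobolev}
The following inequalities hold in $H^1_b(\Omega_\eps)$, uniformly for $0\le\eps\le r/2$.
\begin{itemize}
\item[(i)] $\|u\|_{H^1_b}\le C(\|\D u\|_b+\|u\|_b)$.
\item[(ii)] $\|f\|_{L^4}\le C\|f\|_{H^1_b}$ and $\|f^2\|_b\le C\|f\|_b^{1/2}\|f\|_{H^1_b}^{3/2}$.
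\item[(iii)] $\|f\|_w\le CL\|f\|_{H^1_b}$ for the weights \eqref{weights}.
\end{itemize}
\end{lem}
{\sc Proof.} By monotone convergence and density we may assume that $\eps>0$ and that the functions are smooth. The domains $\Omega_t$, $0\le t\le r$, are uniformly smooth. Hence Korn's second inequality, the embedding $W^{1,1}\subset L^2$ and the trace inequality in $W^{1,1}$ hold in them with a common constant. For $\beta>0$, the function $\ph^\beta$ is comparable in $\Omega_\eps$ to
\[
\min\{\ph,r\}^\beta=\int_0^r\beta t^{\beta-1}\,{\bf 1}_{\Omega_{\max\{t,\eps\}}}\,dt .
\]
Integrating the squared Korn inequality in $t$, with $\beta=\alpha$, we get (i). In the same way the Sobolev inequality, together with Minkowski's inequality, gives the first of the estimates
\begin{equation}\label{layer}
\|\ph^\beta g\|_{L^2}\le C\int\ph^\beta(|g|+|\nabla g|)\,dx,\qquad \|g\|_{L^1}\le C\int\ph\,(|g|+|\nabla g|)\,dx .
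\end{equation}
The second follows by integrating the trace inequality on $\partial\Omega_t$ over $\eps<t<r$.

Take $\beta=\frac12$, $g=|f|^3$ in the first estimate and $g=f^4$ in the second. Since $\ph\le b$,
\[
\|\ph^{1/2}f^3\|_{L^2}\le C\|f\|_{L^4}^2\|f\|_{H^1_b},\qquad \|f\|_{L^4}^4\le C\|\ph^{1/2}f^3\|_{L^2}\|f\|_{H^1_b},
\]
and the $L^4$ bound follows. With $g=f^2$ and $\beta=\alpha/2$, \eqref{layer} gives $\|f^2\|_b\le C\|f\|_{L^2}\|f\|_{H^1_b}$ and $\|f\|_{L^2}^2\le C\|f\|_b\|f\|_{H^1_b}$. This completes (ii).

For $\eps<y<r$ we have
\[
|f(s,y)|^2\le2|f(s,r)|^2+2\log(r/y)\int_y^rt\,|\partial_yf(s,t)|^2dt,
\]
whence $\int_{\partial\Omega}|f(s,y)|^2ds\le C\log(2/y)\|f\|_{H^1_b}^2$. Regarding $w$ as a function of $y$, we have $\int_0^r\log(2/y)\,w\,dy\le CL^2$, and (iii) follows. \qed

\begin{lem}\label{average}
The operator
\[
\mathcal Mg(s,y)=y^{-1-\alpha}\int_0^yt^\alpha g(s,t)\,dt=\int_0^1t^\alpha g(s,ty)\,dt
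\]
is bounded in $L^2_b(\CC)$ and in $H^1_b(\CC)$. If $g,\partial_yg\in L^2_b(\CC)$, then $\|\partial_y\mathcal Mg\|_b\le C\|\partial_yg\|_b$.
\end{lem}
{\sc Proof.} For $0<t<1$, the dilation $g\mapsto g(s,ty)$ has norm at most $t^{-(1+\alpha)/2}$ in $L^2(y^\alpha ds\,dy)$. Apply Minkowski's inequality to the last integral and to its derivatives. \qed

\section{Appendix B: stream functions}

\begin{lem}\label{stream}
There is a finite dimensional space $\mathcal K\subset C_c^\infty(\Omega_r)^2$ of fields satisfying $\dv(b\xi)=0$, with the following property. If $0\le\eps\le r/2$, every $u\in H_\eps$ can be written as
\[
u=b^{-1}\nabla^\perp\psi+\xi,\qquad \psi\in H^1_0(\Omega_\eps),\quad\xi\in\mathcal K,\qquad \|\psi/b\|_b+\|\xi\|_{C^1}\le C\|u\|_b .
\]
\end{lem}
{\sc Proof.} The components of $\R^2\setminus\ov\Omega$, $\R^2\setminus\ov\Omega_\eps$ and $\R^2\setminus\Omega_r$ correspond to each other by inclusion. For each bounded component of the last set we fix $\zeta_j\in C_c^\infty(\R^2)$, equal to $1$ near it and to $0$ near all the other components. Let $\mathcal K$ be spanned by the fields $b^{-1}\nabla^\perp\zeta_j$.

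The extension of $bu$ by zero is divergence free in $\R^2$. Hence it equals $\nabla^\perp\Psi$, where $\Psi\in H^1(\R^2)$ vanishes on the unbounded component of $\R^2\setminus\ov\Omega_\eps$ and takes constant values $c_j$ on the bounded ones. By Poincar\'e's inequality in a large ball, $|c_j|\le C\|u\|_b$. We take $\psi=\Psi-\sum c_j\zeta_j$ and $\xi=\sum c_jb^{-1}\nabla^\perp\zeta_j$. Hardy's inequality in $H^1_0(\Omega)$ gives $\|\psi/b\|_b\le\|\psi/\ph\|_{L^2}\le C\|u\|_b$. \qed

The first assertion below is essentially \cite[Lemma 2.1]{LNP}, and the factorization of the stream function used in the proof appears in \cite{BM}.

\begin{lem}\label{approx}
$H\cap C_c^\infty(\Omega)^2$ is dense in $H$. If $u\in V$, there are $u_\eps\in V_\eps$ such that $\|u-u_\eps\|_{H^1_b(\Omega_\eps)}\to0$ as $\eps\to0$.
\end{lem}
{\sc Proof.} By Lemma \ref{stream} we may assume that $u=b^{-1}\nabla^\perp\psi$, with $\psi\in H^1_0(\Omega)$. Write $\psi=\ph^{1+\alpha}\chi$. In the collar $\partial_y\psi=y^\alpha a\,\tau\cdot u$, that is $\chi=\mathcal M(a\,\tau\cdot u)$. By Lemma \ref{average}, $\chi\in L^2_b$ if $u\in H$, and $\chi\in H^1_b$ if $u\in V$.

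Let $\zeta$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The field $b^{-1}\nabla^\perp(\zeta(\ph/\eps)\psi)$ differs from $u$ by at most $C(|u|+|\chi|){\bf 1}_{\{\ph<2\eps\}}$. Mollifying its stream function, we obtain the first assertion.

If $u\in V$, then $\eta=\ph\nabla^\perp\chi=u-(1+\alpha)\chi\tau$ belongs to $H^1_b$, and $\eta/\ph\in L^2_b$. The field
\[
u_\eps=b^{-1}\nabla^\perp\big((\ph^{1+\alpha}-\eps^{1+\alpha})\chi\big)=u-(\eps/\ph)^{1+\alpha}\eta
\]
lies in $V_\eps$, and in $\Omega_\eps$
\[
|u-u_\eps|+|\nabla(u-u_\eps)|\le C(\eps/\ph)^{1+\alpha}\big(|\nabla\eta|+|\eta|/\ph\big).
\]
The second assertion follows by dominated convergence. \qed

\section{Appendix C: non-degenerate lakes}

For $\eps>0$ the depth is smooth and strictly positive on $\ov\Omega_\eps$, and the following facts belong to the classical planar theory, compare \cite{LS} and \cite[Chapter III]{Te}. We use them only qualitatively, so the constants here may depend on $\eps$.

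\begin{prop}\label{nondeg}
Let $\eps>0$.
\begin{itemize}
\item[(i)] For $j\ge0$, the operator $(I+A_\eps)^{-1}$ is bounded from $H_\eps\cap H^j(\Omega_\eps)^2$ to $H^{j+2}(\Omega_\eps)^2$. It maps smooth fields to admissible ones.
\item[(ii)] For every $u_0\in V_\eps$, the equation $u_t+A_\eps u+\PP_\eps(u\cdot\nabla u)=0$ has a solution $u\in C([0,\infty);V_\eps)\cap C^\infty((0,\infty)\times\ov\Omega_\eps)$ with $u(0)=u_0$, which is admissible for $t>0$.
\end{itemize}
\end{prop}
{\sc Proof.} By Lemma \ref{stream}, the equation $u+A_\eps u=f$ gives a fourth order variational problem for $\psi\in H^2\cap H^1_0(\Omega_\eps)$. Its coefficients are smooth and it is coercive by Korn's inequality. The regularity theory for such problems, see \cite[Chapter 2]{LM}, gives (i), the natural boundary condition being $(\D u\,\nu)\cdot\tau=0$.

By (i) and the planar Ladyzhenskaya inequality,
\[
\|u\cdot\nabla u\|_b^2\le C\|u\|_b\|u\|_{H^1_b}^2\|u+A_\eps u\|_b .
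\]
The Galerkin approximations built on the eigenfunctions of $A_\eps$ therefore satisfy the energy identity and $G'+\|A_\eps u\|_b^2\le CG^2$, with $G$ as in Section 5 and $C$ depending also on $\|u_0\|_b$. Since $G$ is bounded in $L^1(0,T)$, Gronwall's lemma yields a solution in $H^1(0,T;H_\eps)\cap L^2(0,T;D(A_\eps))$ for every $T$. The parameter argument in the proof of Theorem \ref{main2} needs only \eqref{bilinear}, which holds for $A_\eps$ by (i). Thus $u\in C^\infty((0,\infty);D(A_\eps))$, and repeated use of (i) in the equation gives smoothness up to the boundary. \qed

\end{document}
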